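\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{majorresult}{breakable,colback=white,colframe=blue!35!black,boxrule=0.5pt}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CEP}{\mathsf{C}_{=}\mathsf P}

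\title{\bfseries Ehrhart Positivity Is PP-Complete\\[3pt]
\large Towers of Antichains and Universal Order Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Order polytopes of skew shapes are Ehrhart positive, and a block statistic
interprets their coefficients. We ask whether Ehrhart positivity in general has
a checkable criterion, and whether it always comes from such a statistic.
Unless the polynomial hierarchy collapses, both answers are no.
We prove three theorems. First, deciding whether the linear Ehrhart coefficient
of an order polytope is positive is $\PP$-complete. Second, deciding Ehrhart
positivity of an alcoved polytope, given by inequalities in binary, is
$\PP$-complete. It stays hard when every coefficient except the linear one is
known to be positive. Moreover, barring a collapse, no $\SP$ function gives the
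normalized coefficients of all Ehrhart-positive alcoved polytopes. Third, every
finite sequence of rational numbers is the sequence of the first nonconstant
Ehrhart coefficients of some order polytope. The proofs use ordinal sums of
antichains, which act on the linear coefficient as approximate point masses
of adjustable position, size and sign.
\end{abstract}

\noindent\textbf{Keywords.} Order polynomials; Ehrhart positivity; alcoved
polytopes; block statistics; counting complexity.\\
\textbf{MSC 2020.} 05A15, 06A07, 52B20, 68Q17.

\section{Introduction}\label{sec:intro}
Let $P$ be a finite poset, $\JJ(P)$ its set of order ideals, and $\Omega(P;t)$
its order polynomial. The order polytope $\OO(P)$ has Ehrhart polynomial
\[
 E_P(t)=\Omega(P;t+1)=\sum_k e_k(P)\,t^k
\]
\cite{Stanley}. We write $E_X$ and $e_k(X)$ in the same way for any lattice
polytope $X$, and call $X$ \emph{Ehrhart positive} if every $e_k(X)$ is
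nonnegative.

One line of earlier work proves positivity. Ferroni, Morales and Panova
\cite{FMP} established it for cell posets of skew shapes. Kahane \cite{Kahane}
interpreted the coefficients for fences by a block statistic on labelings, and
Til\`epe \cite{Tilepe} proved Kahane's conjectured extension to skew shapes. For
a shape with $n$ cells it gives
\begin{equation}\label{eq:block}
 n!\,E_P(t)=\sum_{\text{labelings }\pi}(1+t)^{\mathrm{bl}(\pi)}.
\end{equation}
Positivity is now also known for marked order polytopes of skew shapes \cite{JM}
and for polypositroids \cite{LS}. All of these are alcoved polytopes
\cite{LP}. Two general questions arise. One is to determine when the
coefficients are nonnegative. Kahane records this as open for order
polynomials, and Li and Shao \cite[Question~1.2]{LS} ask for necessary and
sufficient conditions for a lattice polytope to be Ehrhart positive. The other
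is whether positivity, when it holds, is always explained by a formula like
\eqref{eq:block}.

A second line of work constructs negative coefficients. Liu and Tsuchiya
\cite{LT}, extending an example of Stanley, found order polytopes with any
prescribed number of them. Smooth examples appear in \cite{CLNP}, and Liu, Tao
and Xin \cite{LTX} realize every sign pattern of the middle coefficients by
general lattice polytopes. Such examples leave open the possibility of a
good criterion. So do the $\SP$-hardness of counting ideals \cite{PB} and linear
extensions \cite{BW}, which concern numbers that are always positive. Closer to
our aim are the hardness results for the sign of the Tutte polynomial
\cite{GJ} and for characters of the symmetric group \cite{IPP}. Following
\cite{IPP}, we take membership in $\SP$ as the minimal meaning of a
combinatorial interpretation.

We show that Ehrhart positivity of alcoved polytopes is $\PP$-complete
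(Theorem~\ref{thm:main}). Unless the polynomial hierarchy collapses, there are
then no efficiently checkable certificates for it or for its failure, and
\eqref{eq:block} has no analogue covering all positive cases
(Corollary~\ref{cor:no}). For order polytopes we show that the sign of the
linear coefficient is $\PP$-complete (Theorem~\ref{thm:sign}), and that the
low-degree coefficients are arbitrary rational numbers
(Theorem~\ref{thm:universal}).

All three theorems use a polynomial $\varphi_P(z)$ that is multiplicative under
ordinal sum and satisfies
\[
 e_1(P)=\int_0^1\frac{1-\varphi_P(z)}{z}\,dz .
\]
Section~\ref{sec:beta} derives this formula. Section~\ref{sec:towers} builds
posets for which $\varphi$ is sharply peaked. Sections~\ref{sec:count} and
\ref{sec:main} contain the complexity results, and Section~\ref{sec:universal}
the universality theorem. Section~\ref{sec:scope} states what is left open.

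\section{Ordinal sums and a beta integral}\label{sec:beta}
Write $P\sqcup Q$ for the disjoint union, and $P\oplus Q$ for the ordinal sum, in
which all of $P$ lies below all of $Q$. Let $[b]$ be the chain with $b$ elements.
For a nonempty poset $P$ with $n$ elements, expand
$E_P(t)=\sum_{j=0}^n f_j\binom tj$ and put
\[
 \varphi_P(z)=\sum_{j=0}^n f_j(-z)^j,\qquad
 g_P(z)=\frac{1-\varphi_P(z)}{z}.
\]
Then $\varphi_P(0)=E_P(0)=1$ and $\varphi_P(1)=E_P(-1)=0$. In particular $g_P$ is
a polynomial of degree less than $n$.

\begin{lemma}[Basic rules]\label{lem:rules}
For nonempty posets $P$ and $Q$, with $n=|P|$:
\begin{enumerate}[label=(\roman*)]
\item $E_{P\sqcup Q}=E_PE_Q$, and hence $e_1(P\sqcup Q)=e_1(P)+e_1(Q)$;
\item $\varphi_{P\oplus Q}=\varphi_P\varphi_Q$, and $\varphi_{[b]}=(1-z)^b$;
\item $\varphi_{P\sqcup[1]}=(1-z)\,(z\varphi_P)'$;
\item $g_P(0)=|\JJ(P)|-1$, and $|g_P|\le 2^{3n^2}$ on $[0,1]$.
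\end{enumerate}
\end{lemma}
\begin{proof}
The number $E_P(t)$ counts order-preserving maps $P\to\{0,\dots,t\}$, which gives
(i). Sorting the maps on $P\oplus Q$ by their largest value on $P$ gives
\[
 E_{P\oplus Q}(t)=\sum_{k=0}^t\bigl(E_P(k)-E_P(k-1)\bigr)E_Q(t-k).
\]
Thus $(1-x)\sum_{t\ge0}E_P(t)x^t=\varphi_P\bigl(-x/(1-x)\bigr)$ is multiplicative.
Since $\varphi_{[1]}=1-z$, this proves (ii). Part (iii) follows from
$(t+1)\binom tj=(j+1)\bigl(\binom tj+\binom t{j+1}\bigr)$. Finally, $f_j$ is the
$j$th forward difference of $E_P$ at $0$. Hence $f_1=|\JJ(P)|-1$ and
$|f_j|\le2^j(j+1)^n\le2^{n+n^2}$, which gives (iv).
\end{proof}

\begin{lemma}[Integral formulas]\label{lem:integral}
For nonempty $P$ and $Q$,
\begin{align}
 E_P(t)&=-\frac{\sin\pi t}{\pi}\int_0^1\varphi_P(z)\,z^{-1-t}(1-z)^t\,dz
 \qquad(-2<\operatorname{Re}t<0),\label{eq:mellin}\\
 e_1(P)&=\int_0^1g_P\,dz,\qquad
 e_1(P\oplus Q)=e_1(Q)+\int_0^1g_P\,\varphi_Q\,dz.\label{eq:linear}
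\end{align}
\end{lemma}
\begin{proof}
For $-1<\operatorname{Re}t<0$, the beta integral and the reflection formula give
\[
 -\frac{\sin\pi t}{\pi}\int_0^1z^{j-1-t}(1-z)^t\,dz
 =\frac{\Gamma(j-t)}{\Gamma(-t)\,j!}=(-1)^j\binom tj .
\]
This proves \eqref{eq:mellin} on that strip. Since $\varphi_P(1)=0$, both sides are
analytic on the wider strip. For $j\ge1$ the linear coefficient of $\binom tj$ is
$(-1)^{j-1}/j$, which gives the first formula in \eqref{eq:linear}. The second
follows from $g_{P\oplus Q}=g_Q+g_P\varphi_Q$.
\end{proof}

\section{Towers of antichains}\label{sec:towers}
In this section all implied constants, and all constants $C_i$, are absolute.
We take the $C_i$ to be positive integers.

\subsection{A peak of adjustable position}
Let $A$ be the antichain with seven elements. Lemma~\ref{lem:rules}(iii) gives
\[
 \psi:=\varphi_A=1-127z+1932z^2-10206z^3+25200z^4-31920z^5+20160z^6-5040z^7.
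\]
The same recursion and Rolle's theorem show that
$\psi=\prod_{i=1}^7(1-z/r_i)$ with $0<r_1<\dots<r_7=1$. We use seven elements
because
\[
 |\psi(1/2)|=17/8>1.
\]
Since $\sum_i1/r_i=127$, we have $r_1>1/127$. Therefore
\[
 \sigma:=\varphi_{[126]\sqcup[1]}=(1-z)^{126}(1-127z)
\]
is negative on $[r_1,1)$.

\begin{definition}[Towers]
For integers $a\ge1$ and $b\ge0$, let $Q^+_{a,b}$ be the ordinal sum of $2a$
copies of $A$ and the chain $[b]$. Let
$Q^-_{a,b}=Q^+_{a,b}\oplus([126]\sqcup[1])$. We call these posets
\emph{towers}. Put
\[
 w_{a,b}=\psi^{2a}(1-z)^b,\qquad m_{a,b}=\int_0^1w_{a,b}\,dz .
\]
The polynomial $\varphi$ equals $w_{a,b}$ for $Q^+_{a,b}$ and $\sigma w_{a,b}$ for
$Q^-_{a,b}$.
\end{definition}

\begin{lemma}[A single peak]\label{lem:peak}
There are an interval $B=[\beta_1,\beta_2]$ with rational $0<\beta_1<\beta_2$, a
constant $\eta>0$, and smooth functions $h:B\to(0,\infty)$ and
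$\zeta:B\to(r_1,1)$ with $\zeta'<0$, such that whenever $\beta=b/a\in B$,
\begin{equation}\label{eq:peak}
 w_{a,b}(z)\le e^{a h(\beta)-\eta a(z-\zeta(\beta))^2}\ \text{ on }[0,1],
 \qquad m_{a,b}\asymp a^{-1/2}e^{a h(\beta)}.
\end{equation}
\end{lemma}
\begin{proof}
For $\beta\ge0$ put $u_\beta=2\log|\psi|+\beta\log(1-z)$, so that
$w_{a,b}=e^{au_{b/a}}$. We have $u_\beta\le0$ on $[0,r_1]$. On each interval
$(r_i,r_{i+1})$ we have $u_\beta''\le-14$, and $u_\beta$ tends to $-\infty$ at both
ends. So $u_\beta$ has a unique maximum there, at a point $\zeta_i(\beta)$ and with
value $h_i(\beta)$. By the implicit function theorem these functions are smooth,
with $\zeta_i'<0$ and $h_i'=\log(1-\zeta_i)$.

For $i<j$ the function $h_i-h_j$ is therefore strictly increasing, and it
vanishes at most once. Also $\max_ih_i(0)>0$, because $|\psi(1/2)|>1$. Hence we can
choose $B$ near $0$ so that a single $h_i$ is positive and strictly larger than
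all the others throughout $B$. Take $h=h_i$ and $\zeta=\zeta_i$.

On $(r_i,r_{i+1})$ the first bound follows from $u_\beta''\le-14$. Elsewhere
$u_\beta$ is below $h(\beta)$ by a fixed positive amount, so the bound holds for
small $\eta$. Integrating gives the upper bound on $m_{a,b}$. The lower bound
holds because $u_\beta''$ is bounded on a fixed neighborhood of $\zeta(B)$.
\end{proof}

\subsection{Approximating a linear functional}
Let $I=\zeta(B)$, a closed interval of positive length. Let $V_n$ be the space of
real polynomials of degree less than $n$, with norm $\|g\|=\max_I|g|$. We give
its dual the dual norm. A tower $Q$ defines the functional
\[
 \Lambda_Q(g)=\int_0^1g\,\varphi_Q\,dz\qquad(g\in V_n).
\]

\begin{lemma}[Towers point in every direction]\label{lem:directions}
There are constants $C_1,C_2$ with the following property. Let $n\ge1$, let
$R\ge2^{C_2n^4}$ be an integer, and let $\FF_R$ be the set of towers
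$Q^\pm_{a,b}$ with $b/a\in B$ and $R/C_1\le m_{a,b}\le R$. Then:
\begin{enumerate}[label=(\roman*)]
\item each member of $\FF_R$ has $O(\log R)$ elements, and $\FF_R$ can be listed in
time polynomial in $\log R$;
\item $\|\Lambda_Q\|\le C_2R$ for all $Q\in\FF_R$;
\item for each $g\in V_n$ some $Q\in\FF_R$ has $\Lambda_Q(g)\ge R\|g\|/C_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\in B$ and $a\ge1/(\beta_2-\beta_1)$, choose an integer $b(a)$ with
$b(a)/a\in B$ and $|b(a)-\beta a|\le1$. By \eqref{eq:peak},
\begin{equation}\label{eq:scales}
 m_{a,b(a)}\asymp a^{-1/2}e^{ah(\beta)}
\end{equation}
uniformly in $\beta$. This sequence tends to infinity, and its consecutive ratios
are bounded by a constant, which we take as $C_1$. So for large $R$ some term
lies in $[R/C_1,R]$. By \eqref{eq:peak}, every member of $\FF_R$ has $a\asymp\log R$.
Each $m_{a,b}$ is the integral of an explicit integer polynomial, and (i) follows.

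Let $p$ be a polynomial of degree at most $d$. Markov's inequality
\cite{BE} states that $\|p'\|\le(2d^2/|I|)\|p\|$. Iterating it in Taylor's formula
gives
\begin{equation}\label{eq:markov}
 |p(z)-p(z_0)|\le\bigl(e^{2d^2|z-z_0|/|I|}-1\bigr)\|p\|
 \qquad(z_0\in I,\ z\in\mathbb C).
\end{equation}
Take $p=g$ or $p=\sigma g$, where $g\in V_n$. Then $d=O(n)$ and $\|p\|=O(\|g\|)$.
Suppose that $b/a\in B$, $a\ge n^4$, and $z_0=\zeta(\beta)$ with $|b-\beta a|\le1$.
Substitute $z=\zeta(b/a)+y/\sqrt a$ and use \eqref{eq:peak} and \eqref{eq:markov}:
\begin{equation}\label{eq:sample}
\begin{aligned}
 \left|\frac1{m_{a,b}}\int_0^1p\,w_{a,b}\,dz-p(z_0)\right|
 &\le O(\|g\|)\int_\RR\Bigl(e^{O(n^2(1+|y|)/\sqrt a)}-1\Bigr)e^{-\eta y^2}dy\\
 &=O\bigl(n^2a^{-1/2}\|g\|\bigr).
\end{aligned}
\end{equation}
Put $\delta=\min(1,\min_I|\sigma|)>0$. If $C_2$ is large enough, this error is at most
$\delta\|g\|/2$ for every member of $\FF_R$. This gives $\|\Lambda_Q\|=O(R)$.

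For (iii), choose $z_0=\zeta(\beta)$ with $|g(z_0)|=\|g\|$, and choose $a$ with
$m_{a,b(a)}\in[R/C_1,R]$. Since $\sigma(z_0)<0$, one of $g(z_0)$ and
$\sigma(z_0)g(z_0)$ is at least $\delta\|g\|$. By \eqref{eq:sample}, one of the two towers
$Q^\pm_{a,b(a)}$ has $\Lambda_Q(g)\ge\delta R\|g\|/(2C_1)$. Enlarging $C_2$ gives (ii)
and (iii).
\end{proof}

A poset of polynomial size cannot contain exponentially many copies of a tower.
The next proposition obtains exponentially large multipliers by using a few
towers at each scale.

\begin{proposition}[Approximation by towers]\label{prop:approx}
There are a constant $C_3$ and a polynomial-time algorithm with the following
property. Given $n$ in unary and a linear functional $\rho$ on $V_n$, specified by
rational values on $1,z,\dots,z^{n-1}$, it outputs a list of towers
$Q_1,\dots,Q_s$ such that
\[
 \Bigl\|\rho-\sum_{i=1}^s\Lambda_{Q_i}\Bigr\|\le2^{C_3n^4}.
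\]
\end{proposition}
\begin{proof}
Put $R_0=2^{C_2n^4}$ and $Y=2(n+1)C_2^2$. Let $R\ge R_0$. By
Lemma~\ref{lem:directions}(iii) and the separation theorem, the convex hull of
$\{\Lambda_Q:Q\in\FF_R\}$ contains the ball of radius $R/C_2$ about $0$. So if
$\|\rho\|\le YR/C_2$, the linear system
\[
 \rho=\sum_{Q\in\FF_R}y_Q\Lambda_Q,\qquad\sum_{Q\in\FF_R}y_Q=Y,\qquad y_Q\ge0
\]
is feasible. It has $n+1$ equations with rational coefficients. Linear
programming \cite{Schrijver} finds in polynomial time a solution with at most
$n+1$ nonzero entries.

Append $\lfloor y_Q\rfloor$ copies of each $Q$ to the list, and subtract their
functionals from $\rho$. This uses at most $Y$ towers. By
Lemma~\ref{lem:directions}(ii), the remainder has norm at most
\[
 (n+1)C_2R=Y(R/2)/C_2 .
\]
We can therefore repeat the step with $R/2$ in place of $R$.

By \eqref{eq:markov} and Cauchy's estimate, the coefficients of $g\in V_n$ are at most
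$2^{O(n^2)}\|g\|$ in absolute value. Hence we may start from $R=2^kR_0$ with $k$
polynomial in the input length, and stop after the step with $R=R_0$. The final
remainder has norm at most $(n+1)C_2R_0$. All numbers involved have polynomial
length, since the values $\Lambda_Q(z^j)$ have the common denominator $N!$ for some
$N=O(n+k+\log R_0)$.
\end{proof}

\begin{lemma}[Constants]\label{lem:constants}
There are a constant $C_4$ and a polynomial-time algorithm which, given
$\theta\in\QQ$, outputs a disjoint union $S$ of towers, possibly empty, with
$|e_1(S)-\theta|\le C_4$.
\end{lemma}
\begin{proof}
Let $Q=Q^\pm_{a,b}$ with $b/a\in B$. On $[0,r_1]$ every linear factor of $w_{a,b}$
lies in $[0,1]$. So $|\varphi_Q'|=O(a)$ and $|g_Q|=O(a)$ there, and
\[
 e_1(Q)=O(a)-\int_{r_1}^1\varphi_Q(z)\,\frac{dz}z .
\]
By Lemma~\ref{lem:peak}, for large $a$ we have $-e_1(Q^+_{a,b})\asymp m_{a,b}$ and
$e_1(Q^-_{a,b})\asymp m_{a,b}$. By \eqref{eq:scales}, there are then constants $c>0$
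and $C_4$ such that, whenever $|\theta|>C_4$, some tower $Q$ with $O(\log|\theta|)$
elements satisfies $c\le e_1(Q)/\theta\le1$. Find it by search, replace $\theta$ by
$\theta-e_1(Q)$, and repeat. This stops after $O(\log|\theta|)$ steps.
\end{proof}

\section{Counting problems as linear coefficients}\label{sec:count}
A function is in $\GapP$ if it is a difference of two $\SP$ functions. This class
contains the polynomial-time integer functions and is closed under products and
polynomial-size sums. A language is in $\PP$ if and only if it has the form
$\{x:f(x)>0\}$ with $f\in\GapP$. It is in $\CEP$ if and only if it has the form
$\{x:f(x)=0\}$ \cite{FFK}. Completeness refers throughout to polynomial-time
many-one reductions. Posets are given by listing their relations.

The first step is a standard interpolation in the manner of Valiant
\cite{Valiant} and Provan--Ball \cite{PB}. We include it because we need the
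reduction to be linear.

\begin{lemma}[Reduction to ideals]\label{lem:ideals}
Let $f\in\GapP$. From $x$ one can compute in polynomial time nonempty posets
$P_1,\dots,P_s$ and rationals $\gamma_1,\dots,\gamma_s$ with
$f(x)=\sum_i\gamma_i|\JJ(P_i)|$.
\end{lemma}
\begin{proof}
By the parsimonious form of the Cook--Levin theorem, it suffices to treat the
number of satisfying assignments of a 3-CNF formula in which every variable
occurs. Let $k$ be the number of clauses. Form a graph whose vertices are the
pairs consisting of a clause and a satisfying assignment of its variables. Join
two vertices if they disagree on a variable. Satisfying assignments of the
formula correspond bijectively to independent sets of size $k$.

For a vertex set $U$, let $\epsilon(U)$ be the number of edges inside $U$. We want the
coefficient of $\xi^0\upsilon^k$ in $\sum_U\xi^{\epsilon(U)}\upsilon^{|U|}$. Take the
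vertices as the minimal elements of a poset. For each edge, add $i$ elements
above its two endpoints. For each vertex, add $j$ elements above it. This poset
has
\[
 \sum_U2^{\,i\epsilon(U)+j|U|}
\]
ideals. Let $i$ run from $0$ to the number of edges and $j$ from $0$ to the number of
vertices. Lagrange interpolation on the grid $(2^i,2^j)$ writes the desired
coefficient as a rational linear combination of these ideal counts.
\end{proof}

\begin{majorresult}
\begin{theorem}[The linear coefficient of an order polytope]\label{thm:sign}
For every $f\in\GapP$ there is a polynomial-time algorithm which, given $x$,
outputs a poset $P$ and a positive integer $K$ with
\begin{equation}\label{eq:encode}
 |e_1(P)-Kf(x)|\le K/4 .
\end{equation}
Deciding whether $e_1(P)>0$ for a given poset $P$ is $\PP$-complete.
\end{theorem}
\end{majorresult}
\begin{proof}
Take $P_i$ and $\gamma_i$ from Lemma~\ref{lem:ideals}. Let $n=\max_i|P_i|$, and put
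\[
 K=4\bigl(s\,2^{C_3n^4+3n^2}+C_4\bigr).
\]
For each $i$, apply Proposition~\ref{prop:approx} to the functional
$g\mapsto K\gamma_i\,g(0)$ on $V_n$, obtaining towers $Q_{ij}$. The error bound in that
proposition does not depend on $K$. By \eqref{eq:linear} and
Lemma~\ref{lem:rules}(iv),
\[
 \Bigl|\sum_j\bigl(e_1(P_i\oplus Q_{ij})-e_1(Q_{ij})\bigr)
   -K\gamma_i\bigl(|\JJ(P_i)|-1\bigr)\Bigr|\le2^{C_3n^4+3n^2}.
\]
The rational number $\theta=K\sum_i\gamma_i-\sum_{i,j}e_1(Q_{ij})$ can be computed in
polynomial time. Let $S$ be the poset given for $\theta$ by Lemma~\ref{lem:constants},
and set
\[
 P=S\sqcup\bigsqcup_{i,j}(P_i\oplus Q_{ij}).
\]
Additivity of $e_1$ gives \eqref{eq:encode}.

Apply this construction to $2f-1$, which is never zero. Then $e_1(P)\ne0$, and
$e_1(P)>0$ if and only if $f(x)>0$. So the problem is $\PP$-hard.

Conversely, let $d=|P|$. The values $E_P(0),\dots,E_P(d)$ are given by a $\SP$ function.
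By interpolation, $d!\,e_k(P)$ is a linear combination of them with integer
coefficients computable in polynomial time. It is therefore in $\GapP$, and the
problem is in $\PP$.
\end{proof}

\section{The complexity of Ehrhart positivity}\label{sec:main}
An \emph{alcoved polytope} is a nonempty bounded subset of $\RR^d$ defined by
inequalities $x_i-x_j\le c_{ij}$, where $0\le i,j\le d$, $x_0=0$, and the $c_{ij}$ are
integers \cite{LP}. It is a lattice polytope. As an input, it is given by the
$c_{ij}$ in binary. Products and positive integer dilates of alcoved polytopes are
alcoved.

Theorem~\ref{thm:sign} gives no control over the higher coefficients. We now make
all of them positive without changing the linear one. Perturbations of a large
cube are also used in \cite{CLNP}, and the polytope in the next lemma is a
thickening of Stanley's example studied in \cite{LT}.

\begin{lemma}[Exactly one negative coefficient]\label{lem:W}
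Let $W\subset\RR^{21}$ be defined by $0\le y\le1$ and $0\le x_i\le y+25$ for
$1\le i\le20$. Then
\[
 e_1(W)=-\frac{3011}{330},\qquad e_2(W)=128440,\qquad
 e_j(W)>0\quad(2\le j\le21).
\]
\end{lemma}
\begin{proof}
We have
\[
 E_W(t)=\sum_{k=0}^t(25t+k+1)^{20}=(26t+1)^{20}+\sum_{i=25t+1}^{26t}i^{20}.
\]
Let $B_k$ be the Bernoulli numbers, with $B_1=1/2$. Faulhaber's formula gives
\[
 e_j(W)=\binom{20}{j}26^j+\binom{20}{j-1}B_{21-j}\,\frac{26^j-25^j}{j}
 \qquad(1\le j\le21).
\]
The values $B_{20}=-174611/330$ and $B_{19}=0$ give $e_1(W)$ and $e_2(W)$. For $j\ge2$,
the number $B_{21-j}$ is negative only when $j\in\{5,9,13,17\}$. Since
$(26^j-25^j)/j\le26^{j-1}$, it suffices to check that $26(21-j)/j>|B_{21-j}|$ in
these cases. For $j=5$ the left side exceeds $83$, while $|B_{16}|=3617/510<8$. In
the other three cases the left side exceeds $6$, while $|B_{12}|,|B_8|,|B_4|<1$.
\end{proof}

\begin{proposition}[Isolating the linear coefficient]\label{prop:isolate}
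From a nonempty poset $P$ with $n$ elements one can compute in polynomial time a
full-dimensional alcoved polytope $X\subset\RR^{n+21}$ such that
\[
 e_1(X)=e_1(P),\qquad e_j(X)>0\quad(2\le j\le n+21).
\]
\end{proposition}
\begin{proof}
For a positive integer $M$, consider the alcoved polytope
\[
 Z=\{x\in\RR^P:\ 0\le x_p\le M+1\text{ for all }p,\quad
                x_p\le x_q+M\text{ whenever }p<q\}.
\]
It is the Minkowski sum $[0,M]^P+\OO(P)$. The sum is clearly contained in $Z$.
Conversely, given $x\in Z$, put $y_q=\max(0,\max_{p\le q}x_p-M)$. Then $y\in\OO(P)$
and $0\le x_q-y_q\le M$ for all $q$.

By the multivariate Ehrhart theorem \cite{McMullen}, the number of lattice points
in $s[0,1]^P+v\,\OO(P)$, for integers $s,v\ge0$, is a polynomial $F(s,v)$ of total
degree at most $n$. It satisfies
\[
 F(s,0)=(s+1)^n,\qquad F(0,v)=E_P(v),\qquad E_Z(t)=F(Mt,t).
\]
Put $q_j=e_j(Z)$. It follows that $q_1=nM+e_1(P)$.

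On the grid $\{0,\dots,n\}^2$ we have $0\le F\le(2n+1)^n$. By Lagrange interpolation,
the absolute values of the coefficients of $F$ sum to at most an explicit integer
$H=2^{O(n^2)}$. Hence $|q_j-\binom njM^j|\le HM^{j-1}$. Take $M=3011H$. Then $q_j$ lies
between $\frac23\binom njM^j$ and $\frac43\binom njM^j$ for $0\le j\le n$, so
\begin{equation}\label{eq:ratio}
 q_j>0\quad(0\le j\le n),\qquad q_{j+1}\le2nM\,q_j\quad(j\ge0).
\end{equation}

Let $X=Z\times(330nH)W$, and let $v_j$ be the Ehrhart coefficients of the second
factor. Lemma~\ref{lem:W} gives $v_j>0$ for $2\le j\le21$, and
\[
 v_1=-nM,\qquad v_2=128440\,(330/3011)^2(nM)^2>2(nM)^2 .
\]
Thus $e_1(X)=q_1+v_1=e_1(P)$. For $j\ge2$, the only term of
$e_j(X)=\sum_iv_iq_{j-i}$ that can be negative is $v_1q_{j-1}$. When it is nonzero,
\eqref{eq:ratio} shows that $v_2q_{j-2}$ strictly exceeds its absolute value. For
each $j\le n+21$ the sum contains a positive term, so $e_j(X)>0$.
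\end{proof}

\begin{majorresult}
\begin{theorem}[Ehrhart positivity is $\PP$-complete]\label{thm:main}
Deciding whether an alcoved polytope $X$ is Ehrhart positive is $\PP$-complete.
The problem remains $\PP$-hard under the promise that $e_1(X)\ne0$ and
$e_j(X)>0$ for $2\le j\le\dim X$.
\end{theorem}
\end{majorresult}
\begin{proof}
For hardness, compose the reduction in Theorem~\ref{thm:sign} with
Proposition~\ref{prop:isolate}.

For membership, let $X\subset\RR^d$. For $0\le t\le d$, the lattice points of $tX$ have
polynomial length and can be recognized in polynomial time. As in the proof of
Theorem~\ref{thm:sign}, the function $(X,k)\mapsto d!\,e_k(X)$ is in $\GapP$. Ehrhart
positivity is the conjunction of the $\PP$ conditions $d!\,e_k(X)+1>0$ for
$0\le k\le d$. The class $\PP$ is closed under polynomial-time truth-table reductions
\cite{FR}, so the conjunction is in $\PP$.
\end{proof}

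\begin{majorresult}
\begin{corollary}[No criterion and no general statistic]\label{cor:no}
Each of the following implies that the polynomial hierarchy $\PH$ collapses.
\begin{enumerate}[label=(\alph*)]
\item Ehrhart positivity of alcoved polytopes is in $\NP$, in $\mathsf{coNP}$, or
anywhere in $\PH$.
\item Some $\SP$ function equals $d!\,e_1(X)$ on every Ehrhart-positive alcoved
polytope $X$ of dimension $d$, for all $d$.
\item Some $\SP$ function equals $|P|!\,e_1(P)$ on every poset with $e_1(P)>0$.
\end{enumerate}
\end{corollary}
\end{majorresult}
\begin{proof}
Toda's theorem \cite{Toda} states that $\PH\subseteq\mathsf P^{\PP}=\mathsf P^{\SP}$.
Together with Theorem~\ref{thm:main}, it settles (a).

For (b) and (c), let $\{x:f(x)=0\}$ be a language in $\CEP$. Apply
Theorem~\ref{thm:sign} to the $\GapP$ function $1+9f^2$, and then apply
Proposition~\ref{prop:isolate}. The number $e_1(X)=e_1(P)$ lies in $[3K/4,5K/4]$ if
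$f(x)=0$, and is at least $39K/4$ otherwise. In both cases it is positive and $X$ is
Ehrhart positive.

By Stockmeyer's theorem \cite{Stockmeyer}, every $\SP$ function can be approximated
within a factor of $2$ in polynomial time with a $\Sigma_2^{\mathsf p}$ oracle. Under
(b) or (c), such an approximation separates the two cases. Hence
$\CEP\subseteq\mathsf P^{\Sigma_2^{\mathsf p}}$. Finally,
$\mathsf P^{\SP}\subseteq\NP^{\CEP}$, since one can guess the oracle answers and then
verify them. Toda's theorem now gives $\PH=\Sigma_3^{\mathsf p}$.
\end{proof}

\section{Universality of the low-degree coefficients}\label{sec:universal}
For nonempty $P$, write $\Omega(P;t)=c\,t^k\,\Omega^\circ_P(t)$ with $c\ne0$ and
$\Omega^\circ_P(0)=1$. Like $E_P$, the polynomial $\Omega^\circ_P$ is multiplicative under
disjoint union. We study both through their logarithms.

\begin{lemma}[No linear inequality]\label{lem:halfspace}
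Define $\kappa_j(P)$ either as $[t^j]\log E_P$ for all $j$, or as
$[t^j]\log\Omega^\circ_P$ for all $j$. Let $j\ge1$ and $\lambda_1,\dots,\lambda_j\in\RR$, with
$\lambda_j\ne0$. Then some tower $Q$ has $\sum_{i\le j}\lambda_i\kappa_i(Q)<0$.
\end{lemma}
\begin{proof}
Fix $r_*<1$ with $|\psi|\le1/2$ on $[r_*,1]$. Then $r_1<1/2<r_*$. Put
\[
 N=254a+b,\qquad L=\log N,\qquad\mu=\int_{r_1}^{r_*}w_{a,b}\,dz .
\]
For $b=0$ we have $\mu\to\infty$ as $a\to\infty$. For fixed $a$ we have $N\mu\to0$ as
$b\to\infty$. Increasing $b$ by one multiplies $\mu$ by at least $1-r_*$. So for any
fixed $T>0$ and all large $a$, we can choose $b$ to place whichever of $\mu$ and $N\mu$
we wish in the interval $[T,T/(1-r_*)]$.

Let $Q=Q^\pm_{a,b}$ and $\varphi=\varphi_Q$, and let $a\to\infty$. We use three facts,
which follow from the factorization of $w_{a,b}$.
\begin{itemize}
\item For $0\le y\le Nr_1$ we have $\varphi(y/N)=O(e^{-y})$ and $\varphi(y/N)=1+O(y)$.
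For fixed $y$ we have $\varphi(y/N)\to e^{-y}$.
\item On $[r_1,r_*]$ we have $\pm\varphi\asymp w_{a,b}$.
\item On $[r_*,1]$ we have $\varphi(z)/(1-z)^2=o(1/N)$ uniformly.
\end{itemize}
Below, ``bounded'' means analytic and bounded on $|t|\le1/2$, uniformly in $a$ for
fixed $T$. Each Taylor coefficient of such a function is bounded.

\smallskip\noindent\emph{The Ehrhart polynomial.}
The case $j=1$ follows from Lemma~\ref{lem:constants}. For $j\ge2$, place $\mu$ in
$[T,T/(1-r_*)]$. Split \eqref{eq:mellin} at $r_1$, and substitute $z=y/N$ in the first
part. This gives $E_Q(t)=N^tG(t)+D(t)$, where
\begin{align*}
 G(t)&=-\frac{\sin\pi t}{\pi}\int_0^{Nr_1}\varphi(y/N)(1-y/N)^t\,y^{-1-t}\,dy,\\
 D(t)&=-\frac{\sin\pi t}{\pi}\int_{r_1}^1\varphi(z)\,z^{-1-t}(1-z)^t\,dz .
\end{align*}
In $G$, subtract $y^{-1-t}$ from the integrand on $[0,1]$ and add back its integral
$-1/t$. This shows that $G$ continues to a bounded function with $G(0)=1$. The
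function $D$ is bounded, with $D(0)=0$. Its derivative $d=D'(0)$ has sign $\mp$ and
satisfies $|d|\asymp T$.

As formal series,
\[
 \log E_Q=Lt+\log G+\log\bigl(1+e^{-Lt}D/G\bigr).
\]
The $k$th power of $D$ is divisible by $t^k$, so
\[
 \kappa_1=L+O(1),\qquad
 \kappa_i=\frac{d\,(-L)^{i-1}}{(i-1)!}+O(L^{i-2})\quad(i\ge2).
\]
If $j\ge3$, the term $\lambda_j\kappa_j$ dominates the sum, and we can choose its sign. If
$j=2$, the sum is $(\lambda_1-\lambda_2d)L+O(1)$. It is negative for large $T$ and the
appropriate sign.

\smallskip\noindent\emph{The order polynomial.}
This time place $N\mu$ in $[T,T/(1-r_*)]$. Formula \eqref{eq:mellin} at $t-1$ gives
\[
 \Omega(Q;t)=\frac{\sin\pi t}{\pi N}\bigl(N^tG(t)+D(t)\bigr),
\]
where now
\[
 G(t)=\int_0^{Nr_1}\varphi(y/N)(1-y/N)^{t-1}y^{-t}\,dy,\qquad
 D(t)=N\int_{r_1}^1\varphi(z)z^{-t}(1-z)^{t-1}\,dz .
\]
Both functions are bounded, and $G(0)\to1$. Along a subsequence $D(0)\to d$, where $d$
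has sign $\pm$ and $|d|\asymp T$. If $d\ne-1$, then $\Omega^\circ_Q(\tau/L)$ tends to
$(e^\tau+d)/(1+d)$ coefficientwise in $\tau$. Hence
\[
 \frac{\kappa_i}{L^i}\longrightarrow[\tau^i]\log\frac{e^\tau+d}{1+d}.
\]
For $i=j\ge2$ the limit is $(-1)^jd/j!+O(d^2)$, which takes both signs for small $T$.
For $i=j=1$ it is $1/(1+d)$, which takes both signs for large $T$. In either case
$\lambda_j\kappa_j$ dominates the sum and can be made negative.
\end{proof}

\begin{majorresult}
\begin{theorem}[Universality]\label{thm:universal}
Let $m\ge1$ and $a_1,\dots,a_m\in\QQ$. There are nonempty posets $P$ and $P'$, each a
disjoint union of chains and towers, such that
\begin{align*}
 E_P(t)&=1+a_1t+\dots+a_mt^m+O(t^{m+1}),\\
 \Omega(P';t)&=c\,t^k\bigl(1+a_1t+\dots+a_mt^m+O(t^{m+1})\bigr)
\end{align*}
for some $c>0$ and $k\ge1$.
\end{theorem}
\end{majorresult}
\begin{proof}
Use either definition of $\kappa_j$. Let $\mathcal S\subseteq\QQ^m$ be the set of vectors
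$(\kappa_1,\dots,\kappa_m)$ of nonempty disjoint unions of chains and towers. It is
closed under addition. We show that $\mathcal S=\QQ^m$.

By Lemma~\ref{lem:halfspace}, no closed linear half-space contains $\mathcal S$. So the
convex cone it generates is $\RR^m$. For nonzero $v\in\mathcal S$, the vector $-v$ is
thus a nonnegative combination of members of $\mathcal S$. The coefficients can be
taken rational, since all the vectors are rational. Hence $-qv\in\mathcal S$ for some
integer $q\ge1$, and $-v=-qv+(q-1)v\in\mathcal S$. So $\mathcal S$ is a group.

For every $i\ge1$,
\[
 E_{[i]}/E_{[i-1]}=\Omega^\circ_{[i+1]}/\Omega^\circ_{[i]}=1+t/i,
\]
where $E_{[0]}=1$. Multiply the $j$th coordinate of $\QQ^m$ by $(-1)^{j-1}j$. In the
new coordinates, $\mathcal S$ contains $u_i=(i^{-1},\dots,i^{-m})$ for every $i\ge1$. The
vectors $u_1,\dots,u_m$ are linearly independent by the Vandermonde determinant. So
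there is an integer $\Delta\ge1$ such that, for each standard basis vector
$\varepsilon_j$, the vector $\Delta\varepsilon_j$ is an integer combination of them. The
same combination of $u_q,u_{2q},\dots,u_{mq}$ equals $\Delta q^{-j}\varepsilon_j$. As $q$
ranges over the positive integers, these vectors generate $\QQ\varepsilon_j$.
Therefore $\mathcal S=\QQ^m$.

Applying this to $\log(1+\sum_ia_it^i)$ gives $P$. For $P'$, realize half of that
logarithm and take two disjoint copies, which makes $c$ a nonzero square.
\end{proof}

\section{Scope and further interpretation}\label{sec:scope}
\noindent\textbf{Criteria and statistics.}\quad
Theorem~\ref{thm:main} answers the question of Li and Shao in the sense of
complexity theory. Unless $\PH$ collapses, no necessary and sufficient condition
can assert the existence, or the absence, of a polynomial-size structure that is
checkable in polynomial time. This holds already for alcoved polytopes.

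Likewise, suppose that $d!\,E_X(t)$ were a sum of terms $t^{\mathrm{stat}}$ or
$(1+t)^{\mathrm{stat}}$ over polynomial-size objects, with the objects recognizable and
the statistic computable in polynomial time. Then $d!\,e_1(X)$ would be in $\SP$. By
Corollary~\ref{cor:no}, such a formula cannot hold for all Ehrhart-positive alcoved
polytopes unless $\PH$ collapses. In this sense the block identity
\eqref{eq:block} says more about skew shapes than positivity alone.

Theorem~\ref{thm:universal} needs no complexity assumption. It shows that the
first $m$ nonconstant Ehrhart coefficients of order polytopes satisfy no
constraint independent of the dimension, apart from being rational. In
particular, they show every pattern of signs and zeros. The posets used are
series-parallel, with components of width at most seven.

\medskip\noindent\textbf{What is not proved.}\quad
For order polytopes we have classified the sign of $e_1$, but not Ehrhart positivity
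itself. Proposition~\ref{prop:isolate} leaves the class of order polytopes, and it
uses right-hand sides of exponential magnitude. We do not know whether
Theorem~\ref{thm:main} holds for order polytopes, or for alcoved polytopes given in
unary. The hardness results concern the expansion of $\Omega(P;t+1)$. For the
expansion of $\Omega(P;t)$ we prove only the second half of
Theorem~\ref{thm:universal}. Finally, these results do not decide positivity for
any particular family, such as the Birkhoff polytopes.

\end{document}
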